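# Stable Moving Skyrmions in Bose-Einstein Ferromagnets of Spin One and Higher

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a homogeneous ferromagnetic Bose-Einstein condensate of any spin $S\ge1$ supports skyrmions of every winding number that never collapse. They are exact nonsingular travelling solutions of the three-dimensional Gross-Pitaevskii equation, they minimize the energy locally at fixed momentum, and they are stable against small perturbations without any symmetry restriction. We also determine their energy and velocity to leading order.

## I. Introduction

In a ferromagnetic spinor condensate, spin rotations and the superfluid phase combine into a single order parameter [1]. For spin 1 this is a rotation matrix, as in superfluid $^3$He-A, and it admits point-like textures with an integer winding number [2]. Such skyrmions have been imprinted in a spin-1 gas [3], and there are proposals for higher spins and winding numbers [4].

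Whether they can last is another matter. Al Khawaja and Stoof [5] found within a variational ansatz that the energy always decreases when the skyrmion shrinks, in line with Derrick's scaling argument [6], and they estimated a finite lifetime. Later work on stabilization has concentrated on two-component gases, using phase separation [7], a trap [8], or spin-orbit coupling [9]. Closest to our work are the computations of Battye, Cooper and Sutcliffe [7], who found skyrmions in an immiscible mixture, including moving ones at fixed impulse. Related moving textures have been studied numerically in Ref. [10]. Rigorous minimization at fixed momentum is well developed for a scalar condensate [11], which has no skyrmions. We know of no earlier demonstration of a stable skyrmion in a homogeneous ferromagnetic gas with $S\ge1$.

Here we prove that such skyrmions exist for every such spin and all ferromagnetic interactions, with no trap or other added ingredient. Each is a coreless vortex ring [12] with $2S$ quanta of circulation, whose spin texture is twisted along the ring. It cannot shrink because its momentum is conserved.

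Conservation of momentum is not enough by itself. The ring could untwist, or break into singular vortices of smaller circulation. Moreover, the order-parameter space is not a round sphere for $S\ge1$, so the regularity theorem for minimizing maps into $S^3$ [13] does not apply. Our main step shows that states of nearly minimal energy at given momentum cannot concentrate at a point. It combines the reflection device of Lopes and Mariş [14] with the conformality of harmonic two-spheres. The picture of a twisted ring at fixed momentum comes from Refs. [7,10], and the use of a coarse-grained degree to separate energy minima follows Ref. [15].

We describe the model and state the result in Sec. II. In Sec. III we show that the low-energy states fall into classes labelled by a winding number, and that each class contains a nonsingular energy minimum. In Sec. IV we construct a texture in every class, and in Sec. V we treat the dynamics. Section VI gives our conclusions, and three appendices contain technical estimates.

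## II. Skyrmions as Topological Excitations

We first identify the order-parameter space and its winding number. We then introduce the energy and the momentum, after which the theorem can be stated.

### A. Topological Considerations

Put $\ell=2S$ and write $\Psi=(\psi_0,\dots,\psi_\ell)=(u,v)$, where $\psi_k$ has spin projection $S-k$ and $u=\psi_0$. The ground state is $\Psi_\infty=(1,0,\dots,0)$. The contact interaction is a real quartic form $\mathcal V$, invariant under phase and spin rotations, with $\mathcal V(\Psi_\infty)=1$. We call it ferromagnetic if, for some $\kappa>0$,

$$\mathcal V(\Psi)-|\Psi|^4\ge\kappa\left(S^2|\Psi|^4-|\Psi^\dagger\mathbf S\Psi|^2\right).\tag{1}$$

For $S=1$ this is the usual condition $c_2<0<c_0+c_2$. For any spin it holds when the scattering length in the channel of total spin $2S$ is positive and smaller than the others.

The potential $U=\frac12\mathcal V-|\Psi|^2+\frac12$ is nonnegative and vanishes exactly on the set $M$ of spin coherent states

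$$\zeta_k(z)=\binom{\ell}{k}^{1/2}z_1^{\ell-k}z_2^k,\qquad z\in S^3\subset\mathbb C^2 .$$

Thus $M=S^3/\mathbb Z_\ell$, which is $SO(3)$ for spin 1. Let $\hat K={\rm diag}(0,1,\dots,\ell)$ and $K=\Psi^\dagger\hat K\Psi$. If we rotate the average spin onto the positive third axis, the right side of Eq. (1) is at least $\kappa S|\Psi|^2|v|^2$. It follows that, up to constant factors,

$$U\asymp{\rm dist}(\Psi,M)^2+{\rm dist}(\Psi,M)^4,\qquad U+K\asymp(|u|^2-1)^2+|v|^2+|v|^4.\tag{2}$$

Let $\Pi$ be the nearest-point projection onto $M$. If a continuous field stays close to $M$ and tends to $\Psi_\infty$ at infinity, then $\Pi(\Psi)=\zeta(z)$ for a continuous $z:\mathbb R^3\cup\{\infty\}\to S^3$. The degree of $z$ is the winding number. For the spin-1 texture of Ref. [5] it has modulus one.

### B. Energy Functional and Momentum

We set $\hbar=2m=1$ and normalize the asymptotic density to one. The energy and the Gross-Pitaevskii equation are

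$$E_\epsilon(\Psi)=\int\mathcal E\,dx,\qquad\mathcal E=|\nabla\Psi|^2+\epsilon^{-2}U+\lambda K,$$

$$i\partial_t\Psi=-\Delta\Psi+\tfrac12\epsilon^{-2}U'(\Psi)+\lambda\hat K\Psi,\tag{3}$$

where $U'$ is the real gradient and $\lambda$ is a uniform linear Zeeman energy. The number $\epsilon$ is the healing length in our unit of length. Taking it small therefore makes the skyrmion large, but does not restrict the gas. We assume $0<\epsilon,\lambda\le1$ and write $E_\epsilon(\Psi,\Omega)$ for the energy in a region $\Omega$.

Let $X$ be the space of finite-energy fields with $\Psi-\Psi_\infty\in L^6$, with distance

$$\|\nabla(\Psi-\Psi')\|_2+\big\||u|^2-|u'|^2\big\|_2+\|v-v'\|_2 .$$

To define the momentum along $x_3$, write $u=1+a+ib$ and $h=a+g(b)$. Here $g$ is smooth, compactly supported, and equal to $1-\sqrt{1-b^2}$ for $|b|\le1/2$. (A similar variable is used in Ref. [16].) We set

$$P(\Psi)=\int\mathcal P\,dx,\qquad\mathcal P=2h\,\partial_3b+{\rm Im}(v^\dagger\partial_3v).$$

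The density $\mathcal P$ is integrable, and differs from the current ${\rm Im}(\Psi^\dagger\partial_3\Psi)$ by a total $x_3$-derivative. Appendix A shows that $(h,b,v)$ identifies $X$ with a Hilbert space $\mathcal H$ in which sets of bounded energy are bounded, and that $E_\epsilon$ and $P$ are continuous on $X$. For $\Phi-\Psi\in H^1$ we have

$$P(\Phi)-P(\Psi)={\rm Im}\int(\Phi-\Psi)^\dagger\partial_3(\Phi+\Psi)\,dx,\tag{4}$$

and this holds separately for the $u$ and $v$ parts.

### C. Main Result

**Theorem.** *Let $S\ge1$ and assume Eq. (1). There are $\lambda,\delta,R_0>0$, and for each $R\ge R_0$ a number $\epsilon_0(R)>0$, with the following property. Put $p=4\pi^2SR^2$. For every $\epsilon\le\epsilon_0(R)$ and every integer $Q$ with $1\le|Q|\le R^{1/3}$ there is a nonempty set $\mathcal S_Q\subset X$ of states of momentum $p$, compact up to translations, such that:*

*(a) Each $\Psi\in\mathcal S_Q$ is smooth, obeys ${\rm dist}(\Psi,M)\le\epsilon$ everywhere, and has winding number $Q$. For some $c>0$, the field $\Psi(x_1,x_2,x_3-ct)$ solves Eq. (3).*

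*(b) $\mathcal S_Q$ is the set of energy minimizers at momentum $p$ in an open set $\mathcal A_Q\subset X$. A continuous path of momentum $p$ that starts in $\mathcal S_Q$ and leaves $\mathcal A_Q$ raises the energy by at least $\delta/2$.*

*(c) For every $\sigma>0$ there is $\sigma'>0$ such that any solution starting at $\Psi_*+\chi$, with $\Psi_*\in\mathcal S_Q$ and $\chi\in H^1$, at distance less than $\sigma'$ from $\Psi_*$, exists and stays within $\sigma$ of $\mathcal S_Q$ for all times. This remains true if $\lambda$ in Eq. (3) is replaced by any real number, including zero.*

*(d) As $R\to\infty$, uniformly in $\epsilon$ and $Q$,*

$$E_\epsilon=(1+o(1))\,16\pi^2S^2R\ln R,\qquad c=(1+o(1))\,\frac{2S\ln R}{R}.$$

Since $R$ is arbitrarily large, every winding number occurs. Below, $C$ depends only on $S$ and $\mathcal V$, while $C_\lambda$ may also depend on $\lambda$.

## III. Static Stability

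In this section we study the states whose energy is within $\delta$ of the minimum at their momentum. We show that they cannot split into two substantial pieces and cannot concentrate at a point. As a result they carry a winding number, and the energy can be minimized at each value of it.

The parameters are chosen in the following order. We fix a small $\eta>0$ depending only on $S$ and $\mathcal V$. Lemma 3 then provides $\beta\le\eta$, and we put $\lambda=\beta$. Next we take $4\delta<\min(\beta,\iota,\iota')$, with $\iota$ and $\iota'$ defined below. Finally we take $R$ large and then $\epsilon$ small.

### A. Energy-Momentum Curve

Let $I_\epsilon(s)=\inf\{E_\epsilon(\Psi):P(\Psi)=s\}$. It increases as $\epsilon\downarrow0$ to a limit $I_0(s)$. We write $I$ for any of these functions.

**Lemma 1.** *The function $I$ is even, and on $[0,\infty)$ it is concave and nondecreasing. With $\iota=I_1(1)>0$ and $p=2\pi^2\ell R^2$,*

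$$I(s)\ge\iota\min(1,|s|),\qquad I(p)\le4\pi^2\ell^2R\ln R+CR.\tag{5}$$

*Proof.* Evenness follows from $x_3\to-x_3$. Split the energy as $E_\perp+E_\parallel$, where $E_\perp=\int(|\partial_1\Psi|^2+|\partial_2\Psi|^2)$. Stretching $x_1$ and $x_2$ by $\sqrt t$ gives momentum $tP$ and energy $E_\perp+tE_\parallel$. Hence for $s>0$,

$$I_\epsilon(s)=\inf_{P(\Psi)>0}\left[E_\perp+sE_\parallel/P(\Psi)\right],\tag{6}$$

which is concave and nondecreasing. The bound $|P|\le C_\lambda(E_1+E_1^3)$ of Appendix A gives $\iota>0$, and concavity gives the first inequality.

For the second, use cylindrical coordinates and put $Z=r+ix_3$ and $\varrho=|Z-R|$. Let $e^{\pm i\theta}$ be the phase of $(Z-R)/(Z+R)$. We take $\Psi=\zeta(e^{i\theta}\cos\vartheta,\sin\vartheta)$ with $\vartheta=\frac\pi2\max(1-\varrho,0)$, so that $U=0$. The core $\varrho<1$ costs $O(R)$. Outside it $\mathcal E=\ell^2|\nabla\theta|^2$, and

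$$r|\nabla\theta|^2=\frac{4R^2r}{\varrho^2|Z+R|^2}\le\min\left(\frac R{\varrho^2},\frac{4R^2}{\varrho^3}\right).$$

Integration gives the stated energy bound. For the right choice of sign, $\int\mathcal P\,dx_3$ equals $2\pi\ell$ for $r<R-1$, vanishes for $r>R+1$, and is bounded in between. So $P=p+O(R)$, and Eq. (6) completes the proof. ∎

Define $\tau=2(I_0(p)+1)/p=O(R^{-1}\ln R)$, and take $R$ so large that $\tau\le\delta$. By concavity, $I$ is $\tau$-Lipschitz on $[p/2,\infty)$, and

$$I(s)\ge I(p)-\tau|s-p|\quad\text{for all real }s.\tag{7}$$

The low-energy states form the open set

$$\mathcal A=\{\Psi\in X:\ |P(\Psi)-p|<1,\ E_\epsilon(\Psi)<I_\epsilon(p)+\delta\}.$$

Stretching a state of $\mathcal A$ to momentum $p$ changes its energy by at most $\tau|P-p|$.

To control splitting we use the following inequality, proved in Appendix A. If $\Psi_n\to\Psi$ weakly in $\mathcal H$ and $P(\Psi_n)\to P(\Psi)+p_2$, then for fixed $\epsilon>0$ and $L\ge0$,

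$$\liminf_nE_\epsilon(\Psi_n,\mathbb R^3\setminus B_L)\ge E_\epsilon(\Psi,\mathbb R^3\setminus B_L)+I_\epsilon(p_2).\tag{8}$$

**Lemma 2.** *Suppose $|p_1+p_2-p|\le1$, $H\ge I(p_1)$ and $H+I(p_2)\le I(p)+\delta$. Then $H+I(p_2)\ge I(p)-\delta$, and either $H\le3\delta$ or $|p_2|<1$.*

*Proof.* Put $p'=p_1+p_2$, and let $s$ be whichever of $p_1,p_2$ has the smaller modulus. We claim that

$$I(s)+I(p'-s)-I(p')\ge\tfrac12\iota\min(1,|s|).$$

For $s\le0$ this follows from Lemma 1. For $s\ge0$ the left side is concave and symmetric about $p'/2$, hence nondecreasing up to $p'/2$. For $0\le s\le1$ it is at least $(\iota-\tau)s$, which proves the claim.

Together with Eq. (7), the claim gives the first assertion and $\frac12\iota\min(1,|s|)\le2\delta$. Thus $|s|<1$. If $s=p_1$, then $|p_2-p|<2$ and $H\le\delta+2\tau\le3\delta$. ∎

### B. Absence of Collapse

We begin with the set $X_0\subset X$ of fields with values in $M$. Their energy does not depend on $\epsilon$, and we denote it by $E_0$.

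**Lemma 3.** *For every $\eta>0$ there is $\beta\in(0,\eta]$ with the following property. If $\lambda\le\beta$ and $\Psi\in X_0$ obeys*

$$E_0(\Psi)\le E_0(\Phi)+\beta+\beta|P(\Phi)-P(\Psi)|\quad\text{for all }\Phi\in X_0,\tag{9}$$

*then $\int_{B_1(x)}|\nabla\Psi|^2\le\eta$ for every $x$.*

*Proof.* Rotate a vertical plane about the vertical line through $x$. After half a turn the two half-spaces are exchanged, so for some position they contain equal momentum. Reflecting either half across this plane gives states $\Psi^\pm\in X_0$ with the same momentum as $\Psi$. Their energies average to $E_0(\Psi)$, and by Eq. (9) neither is below $E_0(\Psi)-\beta$. Hence neither exceeds $E_0(\Psi)+\beta$, and both obey Eq. (9) with $2\beta$. One of them has at least as much gradient energy in $B_1(x)$ as $\Psi$.

If the lemma fails, we thus obtain states $\Psi_n$ that are even in $x_1$, obey Eq. (9) with $\beta_n\to0$ and $\lambda_n\le\beta_n$, and have $\int_{B_1}|\nabla\Psi_n|^2>\eta$. By Appendix B, a subsequence converges strongly in $H^1_{\rm loc}$ to $\zeta(z)$. Here $z$ is a locally minimizing harmonic map into $S^3$ with the metric induced by $\zeta$, and its energy $D(L)$ in $B_L$ satisfies $D(1)\ge\eta$ and $D(L)\le CL$ for large $L$.

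We use three standard facts on minimizing harmonic maps from $\mathbb R^3$ into a compact manifold [17]:

- The ratio $D(L)/L$ is nondecreasing, and it is constant only for homogeneous maps.
- Sequences with locally bounded energy have subsequences converging strongly to minimizing maps.
- Singular points are isolated.

Consequently $\zeta(z(Lx))$ converges along a sequence $L\to\infty$ to $f(x/|x|)$, where $f:S^2\to M$ is smooth and harmonic, with energy at least $\eta$.

A nonconstant harmonic two-sphere is conformal, and its differential has only isolated zeros [18]. But $f$ is even in $x_1$, so its normal derivative vanishes on the great circle $x_1=0$. By conformality the whole differential vanishes on that circle, a contradiction. ∎

We now return to the full theory, in which the field is free to leave $M$.

**Lemma 4.** *For $\epsilon\le\epsilon_0(R)$, every $\Psi\in\mathcal A$ has $E_\epsilon(\Psi,B_1(x))\le C\eta$ for all $x$.*

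*Proof.* By translation invariance it suffices to bound the limit of $E_{\epsilon_n}(\Psi_n,B_1)$ for low-energy states $\Psi_n$ with $\epsilon_n\to0$. Along a subsequence, $\Psi_n$ tends weakly to some $\Psi\in X_0$ of momentum $p_1$, and $P(\Psi_n)\to p_1+p_2$. Also $E_{\epsilon_n}(\Psi_n,B_1)\to E_0(\Psi,B_1)+\Lambda$ with $\Lambda\ge0$.

We apply Eq. (8) with $L=1$ and a fixed $\epsilon$, use $E_{\epsilon_n}\ge E_\epsilon$, and then let $\epsilon\to0$. This gives

$$\Lambda+E_0(\Psi)+I_0(p_2)\le I_0(p)+\delta .$$

Since $E_0\ge I_0(P)$ on $X_0$, Lemma 2 shows that $\Lambda\le2\delta$, and that either $E_0(\Psi)\le3\delta$ or $|p_1-p|<2$. In the first case Eq. (9) holds trivially. In the second it holds because Eq. (7) gives

$$E_0(\Psi)\le I_0(p)+\delta\le E_0(\Phi)+\tau|P(\Phi)-p_1|+3\delta .$$

By Lemma 3, the limit in question is at most $\eta+C\lambda+2\delta\le C\eta$. ∎

Let $\langle\Psi\rangle$ be the convolution of $\Psi$ with a fixed smooth probability density supported in $B_1$. For $\Psi\in\mathcal A$, Lemma 4, Eq. (2) and the Poincaré inequality give ${\rm dist}(\langle\Psi\rangle,M)\le C\sqrt\eta$ everywhere. So $\langle\Psi\rangle$ has a winding number, which we call $Q(\Psi)$.

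By the Sobolev inequality, $\sup|\langle\Psi\rangle-\langle\Phi\rangle|\le C\|\nabla(\Psi-\Phi)\|_2$. For states in $\mathcal A$ we conclude that

$$\|\nabla(\Psi-\Phi)\|_2^2\le\eta\quad\Longrightarrow\quad Q(\Psi)=Q(\Phi).\tag{10}$$

Thus $\mathcal A$ is a disjoint union of open classes $\mathcal A_Q$, and no continuous path in $\mathcal A$ connects two of them.

### C. Equilibrium State

**Lemma 5.** *Let $\mathcal B$ be either $\mathcal A$ or a class $\mathcal A_Q$ that contains a state of momentum $p$. Let $J$ be the infimum of the energy over the states of momentum $p$ in $\mathcal B$. Every sequence in $\mathcal B$ with $P\to p$ and $E_\epsilon\to J$ has a subsequence that, after translations, converges in $X$ to a state of $\mathcal B$ with momentum $p$ and energy $J$.*

*Proof.* Suppose a state had $|\langle u\rangle-1|\le1/4$ everywhere. Then $|u-1|\le2|u-\langle u\rangle|$ wherever $|u-1|>1/2$. Since $\|u-\langle u\rangle\|_2\le\|\nabla u\|_2$, Eq. (A1) would give $|P|\le C_\lambda E_\epsilon$. For large $R$ this is false in $\mathcal A$.

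We may therefore translate the sequence so that $|\langle u_n\rangle(0)-1|>1/4$, and extract a weak limit $\Psi$. By the Sobolev inequality, $E_\epsilon(\Psi)$ is at least an absolute constant $\iota'>0$.

Put $p_2=p-P(\Psi)$. Equation (8) with $L=0$ gives

$$E_\epsilon(\Psi)+I_\epsilon(p_2)\le J<I_\epsilon(p)+\delta .$$

As $\iota'>3\delta$, Lemma 2 yields $|p_2|<1$, so $\Psi\in\mathcal A$. By weak convergence, Fatou's lemma and Eq. (7),

$$\limsup_n\|\nabla(\Psi_n-\Psi)\|_2^2\le J-E_\epsilon(\Psi)\le2\delta .$$

Hence $\Psi\in\mathcal B$ by Eq. (10).

Now stretch $\Psi$ continuously to momentum $p$. By Eq. (5), the energy along the way is at most $J-(\iota-\tau)|p_2|$, so the path stays in $\mathcal B$. The definition of $J$ then forces $p_2=0$ and $E_\epsilon(\Psi)=J$.

The three nonnegative terms of the energy must therefore converge separately. Thus $\nabla\Psi_n$ and $v_n$ converge in $L^2$, and $U(\Psi_n)$ converges in $L^1$. By Eq. (2) and dominated convergence, $|u_n|^2-1$ converges in $L^2$. ∎

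### D. Density Profile

Let $\Psi$ be any of these minimizers. Since $\mathcal B$ is open, $\Psi$ is an unconstrained local minimum of $E_\perp+pE_\parallel/P$. By Eq. (4) it solves

$$-\Delta\Psi+\tfrac12\epsilon^{-2}U'(\Psi)+\lambda\hat K\Psi=-ic\,\partial_3\Psi,\qquad c=E_\parallel/p\in(0,\tau].\tag{11}$$

This is the equation for a wave travelling with velocity $c$. The nonlinearity is cubic, so elliptic regularity shows that $\Psi$ is smooth, and that $\Psi\to\Psi_\infty$ and $\nabla\Psi\to0$ at infinity. In Appendix C we upgrade Lemma 4 to the pointwise bound

$$|\nabla\Psi|^2+\epsilon^{-2}U(\Psi)\le C\eta .\tag{12}$$

For small $\eta$ we thus have $|\nabla\Psi|\le1$ and ${\rm dist}(\Psi,M)\le\epsilon$. The density is nearly uniform and the gas is nearly fully polarized at every point. Moreover, $|\Psi-\langle\Psi\rangle|\le C\sqrt\eta$, so $Q(\Psi)$ is the winding number of $\Psi$ itself.

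## IV. Skyrmion Texture

So far all classes but one could be empty. We now show that the absolute minimum at momentum $p$ is attained by a single coreless ring, and that this ring can be twisted at vanishing cost. All $o(1)$ terms refer to $R\to\infty$ and are uniform in $\epsilon\le\epsilon_0(R)$.

### A. Untwisted Ring

We first obtain an axially symmetric minimizer, following Ref. [14]. By Lemma 5, $I_\epsilon(p)$ is attained. If a vertical plane halves the momentum of a minimizer, both reflected states are minimizers as well. Two such reflections and a translation give a minimizer $\Psi$ that is even in $x_1$ and in $x_2$.

Every plane containing the $x_3$-axis now halves the momentum. The corresponding reflected states are minimizers and hence smooth, so the normal derivative of $\Psi$ vanishes on each such plane. Thus $\Psi=\Psi(r,x_3)$. We write $\Pi(\Psi)=\zeta(z)$ with $z(\infty)=(1,0)$; the lift $z$ also depends only on $(r,x_3)$.

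**Lemma 6.** *We have $I_\epsilon(p)=(1+o(1))4\pi^2\ell^2R\ln R$. For all $r\in[R/4,R/2]$ outside a set of length $o(R)$, the function $z_1(r,\cdot)$ has no zero and winds exactly once around the origin.*

*Proof.* Where $|u|\ge1/2$, the function $u$ is close to $z_1^\ell$. There $u/|u|$ has a smooth $\ell$th root $\omega$, namely the one nearest to $z_1/|z_1|$, and

$$|\nabla u|\ge\ell\,|u|\,|\nabla\omega| .$$

This is how the quantization of circulation in units of $\ell$ enters.

Put $\rho=R/\ln^2R$ and $\gamma=1/\ln R$. In the $(r,x_3)$ half-plane, consider the set where $r\ge\rho$ and $\big||u|-1\big|\ge\gamma$. Since $|\nabla u|\le1$, a disc of radius $\gamma/2$ about any of its points contributes at least $\gamma^4/C$ to $\int(|u|^2-1)^2dr\,dx_3$. Over $r\ge\rho/2$ this integral is at most $C_\lambda I_\epsilon(p)/\rho$. The set is therefore covered by finitely many discs of total radius $s_0=C_\lambda\ln^6R$.

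The vortex-ball construction [19] states that such discs can be enclosed in disjoint closed discs $\mathcal D_j$ of any prescribed total radius $\rho>s_0$, with the following property. Any smooth circle-valued map defined on $\mathcal D_j$ minus the original discs, of degree $d_j$ on $\partial\mathcal D_j$, has Dirichlet integral at least $2\pi|d_j|\ln(\rho/s_0)$.

We apply this to $\omega$ on the discs whose centers have $r_j>3\rho$; all sums run over these discs. On $\mathcal D_j$ we have $r\ge t_j=r_j-\rho$, and $\ln(\rho/s_0)=(1-o(1))\ln R$. Hence

$$\sum_j|d_j|t_j\le(1+o(1))R',\qquad R'=\frac{I_\epsilon(p)}{4\pi^2\ell^2\ln R}\le(1+o(1))R .\tag{13}$$

Call $r$ good if $r>3\rho$ and the vertical line at $r$ misses all discs. The other radii have total length at most $5\rho$. With a fixed orientation convention, $\omega$ winds $d(r)=\sum_{r_j>r}d_j$ times along a good line.

To compute the momentum, let $\alpha=\varphi(|u|)\,d(\arg u)$ be a smooth one-form on $\mathbb C$, with $\varphi(s)=s^2$ for $s\le1/4$ and $\varphi(s)=1$ for $s\ge1/2$. Let $W(r)$ be its integral along the curve $x_3\mapsto u(r,x_3)$. The form $\alpha$ differs from ${\rm Im}(u^*du)$ by at most $C\big||u|^2-1\big||du|$. The part of $P$ carried by $v$ is at most $C_\lambda I_\epsilon(p)$ in modulus. Therefore

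$$p=\int_0^\infty W(r)\,2\pi r\,dr+O(R\ln R).$$

On good lines $W=2\pi\ell\,d(r)$. On every line, Stokes' theorem gives

$$|W(r)|\le C\int_{r'>r}|\nabla u|^2dr'dx_3\le CI_\epsilon(p)/r .$$

So the remaining radii contribute $O(\rho R\ln R)=o(R^2)$. We obtain

$$(1-o(1))R^2\le\sum_j|d_j|r_j^2\le\sum_j|d_j|t_j(t_j+3\rho)\le(1+o(1))R'\max_{d_j\ne0}t_j+o(R^2).$$

By Eq. (13) the maximum is at most $(1+o(1))R'$. It follows that $R'=(1+o(1))R$ and that one disc has $|d_j|=1$ and $t_j=(1+o(1))R$. The others together have $\sum|d_j|t_j=o(R)$, so they have $d_j=0$ if $r_j\ge R/4$. Hence $|d(r)|=1$ for good $r\in[R/4,R/2]$. ∎

### B. Twisted Ring

**Lemma 7.** *For $1\le|Q|\le R^{1/3}$, the class $\mathcal A_Q$ contains a state of momentum $p$ and energy $I_\epsilon(p)+o(1)$.*

*Proof.* The reflection $x_1\to-x_1$ reverses $Q$ and preserves energy and momentum. It is therefore enough to produce winding number $\pm m$, where $m=|Q|$.

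*Choice of a line.* Let $Y$ be the set of $y\in\mathbb R^2$ for which $|y|$ is one of the radii in Lemma 6. Its area is at least $R^2/2$. Let $(s,\phi)$ be polar coordinates for $(x_1,x_2)$ centered at $y$, and define

$$w=\frac m{\sqrt{m^2+s^2}},\qquad\Gamma(y)=\int w^2\,\mathcal E(\Psi)\,dx .$$

For each $x$ we have $\int_Yw^2dy\le Cm^2\ln R$. Averaging over $Y$, we find a point $y$ with

$$\Gamma=\Gamma(y)\le Cm^2R^{-1}\ln^2R=o(1).$$

Since $|\nabla v|\le1$, we also have $(w|v|)^5\le C\int w^2|v|^2dx\le C_\lambda\Gamma$ everywhere. In particular, $v$ is uniformly small in the cylinder $\mathcal C=\{s\le m\}$, so $|z_1|\ge1/2$ there.

*The twist.* Put $T=\min(s/m,1)e^{im\phi}$, so that $|\nabla T|\le Cw$. With $G={\rm diag}(1,T,\dots,T^\ell)$ and $\nu=\Psi-\Pi(\Psi)$, define

$$\tilde\Psi=\frac{G\,\Pi(\Psi)}{|G\,\Pi(\Psi)|}+G\nu .$$

The first term is $\zeta$ evaluated at the normalization of $(z_1,Tz_2)$, so it lies in $M$. Hence ${\rm dist}(\tilde\Psi,M)\le|\nu|$ and $U(\tilde\Psi)\le CU(\Psi)$. The derivative of $\tilde\Psi$ with respect to $T$ is $O(|v|+|\nu|)$, and $\tilde\Psi=\Psi$ at $T=1$. Thus

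$$|\tilde\Psi-\Psi|\le C(|v|+|\nu|),\qquad|\nabla\tilde\Psi|\le C|\nabla\Psi|+Cw(|v|+|\nu|).\tag{14}$$

*Energy and momentum.* Inside $\mathcal C$ we have $w^2\ge1/2$. By these bounds and Eq. (4), the changes of energy and momentum there are at most $C_\lambda\Gamma$.

Outside $\mathcal C$ we have $\tilde\Psi=G\Psi$, where $G$ is a combined spin and phase rotation independent of $x_3$. It leaves $U$, $K$ and $\mathcal P$ unchanged, while

$$|\nabla\tilde\Psi|^2-|\nabla\Psi|^2=2m\,\nabla\phi\cdot\sum_kk\,{\rm Im}(\psi_k^*\nabla\psi_k)+\frac{m^2}{s^2}\sum_kk^2|\psi_k|^2 .$$

The first term is odd under reflection in the plane through the $x_3$-axis and $y$, so it integrates to zero. The second contributes at most $C_\lambda\Gamma$. Thus $E_\epsilon(\tilde\Psi)\le I_\epsilon(p)+o(1)$ and $P(\tilde\Psi)=p+o(1)$. Stretching to momentum $p$ keeps the state in its class at a cost $o(1)$.

*Winding number.* By Eqs. (12) and (14), $|\nabla\tilde\Psi|\le C\sqrt\eta$ for large $R$. Hence $Q(\tilde\Psi)$ is the degree of the normalized map $(z_1,Tz_2)$.

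After subtracting a small generic constant from $z_1$, which does not affect this degree, $z_1$ vanishes transversally on finitely many circles around the $x_3$-axis. None of them meets $\mathcal C$. On each circle $z_2$ is a nonzero constant, and $T$ winds $m$ times if the circle surrounds $y$ and zero times otherwise. The signs of the circles that surround $y$ add up to the winding of $z_1$ along the line through $y$, which is $\pm1$. Counting the preimages of a regular value $(0,e^{i\theta})$ therefore gives degree $\pm m$. ∎

We define $\mathcal S_Q$ as the set of minimizers at momentum $p$ in $\mathcal A_Q$, and call their energy $J_Q$. By Lemmas 5 and 7, this set is nonempty and compact up to translations, and $J_Q=I_\epsilon(p)+o(1)$. Section III D gives part (a) of the theorem. A path of momentum $p$ can leave $\mathcal A_Q$ only by reaching the energy $I_\epsilon(p)+\delta$, which gives part (b). Lemma 6 gives the energy in part (d).

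## V. Skyrmion Dynamics

It remains to find the velocity and to follow a perturbed skyrmion in time.

Stretching a state of $\mathcal S_Q$ and using $c=E_\parallel/p$, we obtain

$$J_Q+(t-1)\,cp\ge I_\epsilon(tp)\quad\text{for all }t>0 .$$

Take $t=1\pm\varsigma$, where $\varsigma(R)\to0$ more slowly than the relative errors in Lemmas 6 and 7 and than $1/\ln R$. We decrease $\epsilon_0(R)$ so that Lemma 6 also applies at these two momenta. Then $I_\epsilon(tp)=(\sqrt t+o(\varsigma))J_Q$, and the two inequalities give $cp/J_Q\to1/2$. This completes part (d). The result is the leading term of Kelvin's velocity for a ring of radius $R$ with $2S$ quanta of circulation.

For part (c), write the solution as $\Psi_*+\chi$ in the frame moving with $\Psi_*$. Then $\chi$ obeys a Schrödinger system whose nonlinearity is a cubic polynomial with smooth bounded coefficients and no constant term. The standard $H^1$ theory [20] gives a unique local solution, continuous in $H^1$, that conserves $E_\epsilon$ and $P$. The energy bounds $\|\nabla\chi\|_2$. With constants depending on the solution, the Gagliardo-Nirenberg inequality then gives

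$$\left|\frac d{dt}\|\chi\|_2^2\right|\lesssim\|\chi\|_2^2+\|\chi\|_4^4\lesssim1+\|\chi\|_2^2 ,$$

so the solution is global.

Stability now follows by the argument of Cazenave and Lions [21]. Suppose that initial states $\Psi_n(0)$ approach $\mathcal S_Q$, while the states $\Psi_n(t_n)$ stay at distance at least $\sigma$ from it. For large $n$ we have $\Psi_n(0)\in\mathcal A_Q$, with $P\to p$ and $E_\epsilon\to J_Q$. The conservation laws keep the solutions in $\mathcal A$, and continuity keeps them in $\mathcal A_Q$. Lemma 5, applied to $\Psi_n(t_n)$, gives a contradiction.

Finally, multiplication by $e^{-i(\lambda'-\lambda)t\hat K}$ turns solutions with Zeeman energy $\lambda$ into solutions with Zeeman energy $\lambda'$. It is an isometry of $X$ that maps $\mathcal S_Q$ to itself. The same skyrmions therefore exist and are stable in any uniform field, or in none, where they precess as they move. This completes the proof of the theorem. ∎

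## VI. Conclusion

We have shown that a homogeneous Bose-Einstein ferromagnet with $S\ge1$ has skyrmions of every winding number with an infinite lifetime in Gross-Pitaevskii theory. This does not contradict the scaling argument of Ref. [5]. Shrinking does lower the energy, but it also lowers the momentum, which the dynamics conserves. At fixed momentum an energy barrier protects the winding number.

The result has definite limits. The skyrmions are moving rings that are much larger than the healing length, and our compactness arguments give no numerical values for $R_0$ and $\epsilon_0$. Stability is proved for the set $\mathcal S_Q$, and we have not shown that it consists of a single symmetry orbit. For a perturbed solution, the conserved integer is the winding number of the coarse-grained field $\langle\Psi\rangle$. Traps, thermal damping, dipolar forces and the quadratic Zeeman effect are not included. An estimate of the smallest stable ring would be the natural next step toward experiment.

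## Appendix A: Details of the Energy Space

For $|u-1|\le1/2$ we have $h=(|u|^2-1)/({\rm Re}\,u+\sqrt{1-b^2})$. Elsewhere $|h|\le C|u-1|$. Hence

$$h^2\le C(|u|^2-1)^2+C|u-1|^2\,\mathbf 1_{\{|u-1|>1/2\}},\qquad(|u|^2-1)^2\le Ch^2+C|u-1|^6.\tag{A1}$$

With Eq. (2) and the Sobolev inequality, this identifies $X$ with $\mathcal H=H^1\times\dot H^1\times H^1$, where $\dot H^1=\{b\in L^6:\nabla b\in L^2\}$. It also gives $\|h\|_2^2\le C_\lambda(E_1+E_1^3)$, and hence the same bound for $|P|$.

The energy is continuous on $X$ by Eq. (2) and dominated convergence. The momentum is continuous because along a convergent sequence $(h,v)$ converges weakly and $\partial_3(b,v)$ strongly in $L^2$. Equation (4) follows by integration by parts for compactly supported differences, and then by density.

To prove Eq. (8), pass to a subsequence that realizes the lower limit. At fixed $\epsilon$, both $\mathcal E$ and $|\mathcal P|$ are bounded by a constant times

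$$\mathcal N=|\nabla(h,b,v)|^2+h^2+|v|^2+|(h,b,v)|^6,$$

and $\int\mathcal N(\Psi_n)$ is bounded. Choose $L_n\to\infty$ so slowly that $(h_n,v_n)-(h,v)\to0$ in $L^2(B_{2L_n})$. By selecting among a growing number of dyadic shells, we also arrange that $\int\mathcal N(\Psi_n)\to0$ over $B_{2L_n}\setminus B_{L_n}$.

Let $\Phi_n$ be obtained by multiplying $(h_n,b_n,v_n)$ by a cutoff that vanishes in $B_{L_n}$, equals one outside $B_{2L_n}$, and has gradient at most $2/L_n$. By Hölder's inequality, $\int\mathcal N(\Phi_n)\to0$ over the same shell. Therefore

$$E_\epsilon(\Phi_n)=E_\epsilon(\Psi_n,\mathbb R^3\setminus B_{L_n})+o(1),\qquad P(\Phi_n)\to p_2 .$$

The second statement uses $\int_{B_{L_n}}\mathcal P(\Psi_n)\to P(\Psi)$, which holds because $(h_n,v_n)$ converges strongly there. By Lemma 1, $I_\epsilon$ is lower semicontinuous, so $\liminf E_\epsilon(\Phi_n)\ge I_\epsilon(p_2)$. Lower semicontinuity of the energy on $B_{L_n}\setminus B_L$ gives Eq. (8).

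## Appendix B: Details of the Limit in Lemma 3

We use two known results.

- An $H^1_{\rm loc}$ map from $\mathbb R^3$ into $M$ lifts to an $H^1_{\rm loc}$ map into the universal cover [22].
- An $\mathbb R^4$-valued $H^1$ map on a ball or shell, of unit length on the boundary, can be replaced by an $S^3$-valued map with the same boundary values. The Dirichlet integral grows by at most an absolute factor [23].

Write $\Psi_n=\zeta(z_n)$ and $D(z,r)=\int_{B_r}|\nabla\zeta(z)|^2$, which is comparable to $\int_{B_r}|\nabla z|^2$. Fix $L$. If $\tilde z=z_n$ outside $B_r$ with $r\le L$, then Eqs. (4) and (9) and Young's inequality give

$$D(z_n,r)\le(1+o(1))D(\tilde z,r)+o(1),\tag{B1}$$

with errors that depend only on $n$ and $L$.

The harmonic extension of $z_n|_{\partial B_r}$ has Dirichlet integral at most the product of the $L^2(\partial B_r)$ norms of $z_n$ and of its tangential gradient. Replacing it by an $S^3$-valued map and using Eq. (B1), we find that $D_n(r)=D(z_n,r)$ obeys $D_n\le Cr\sqrt{D_n'}+o(1)$. If $D_n(L/2)\ge1$, then $(-1/D_n)'\ge1/(CL^2)$ on $[L/2,L]$ for large $n$. Hence $D_n(L/2)\le\max(1,CL)$. A subsequence thus converges weakly in $H^1_{\rm loc}$, and strongly in $L^2_{\rm loc}$, to a map $z$ with linear energy growth.

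Let $\tilde z$ be any $S^3$-valued map equal to $z$ outside $B_r$, and let $0<\gamma<1$. Divide $B_{r+\gamma}\setminus B_r$ into $j$ shells. On one of them, $z_n$ and $z$ have energy at most $C_r/j$. Interpolate linearly from $z$ to $z_n$ across that shell, and replace the result by an $S^3$-valued map. Equation (B1) gives

$$\limsup_nD(z_n,r)\le D(\tilde z,r+\gamma)+C_r/j .$$

Letting $j\to\infty$ and $\gamma\to0$ shows that $z$ is minimizing. The choice $\tilde z=z$ shows that $\nabla\Psi_n$ converges strongly in $L^2_{\rm loc}$.

## Appendix C: Details of the Pointwise Estimate

We adapt the small-energy argument of Chen and Struwe [24]. Put $\mathcal G=|\nabla\Psi|^2+\epsilon^{-2}U$ and write Eq. (11) as

$$\Delta\Psi=\tfrac12\epsilon^{-2}U'+f,\qquad f=ic\,\partial_3\Psi+\lambda\hat K\Psi .$$

Since $c,\lambda\le\eta$, we have $|f|^2\le C\eta^2(1+\mathcal G)$. Dots denote real scalar products.

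The tensor $\mathcal G\delta_{ij}-2\partial_i\Psi\cdot\partial_j\Psi$ has divergence $-2f\cdot\partial_j\Psi$ and trace at least $\mathcal G$. Contracting with the position vector and integrating over a ball shows that $\Theta(r)=r^{-1}\int_{B_r(x)}\mathcal G$ obeys

$$\Theta'\ge-\frac2r\int_{B_r(x)}|f||\nabla\Psi|\ge-C\eta(\Theta+r^2).$$

By Lemma 4, $\Theta(r)\le C\eta$ for all $x$ and all $r\le1$.

Next, differentiation gives

$$\Delta\mathcal G=2|\nabla^2\Psi|^2+\tfrac12\epsilon^{-4}|U'|^2+2\epsilon^{-2}U''(\nabla\Psi,\nabla\Psi)+2\nabla\Psi\cdot\nabla f+\epsilon^{-2}U'\cdot f .$$

The last two terms together are at least $-2|\nabla^2\Psi|^2-\frac14\epsilon^{-4}|U'|^2-C\eta^2(1+\mathcal G)$. Near $M$, Eq. (2) implies $U''\ge-C\,{\rm dist}(\Psi,M)\ge-C|U'|$. Away from $M$ we have $|U''|\le CU$. In both cases

$$-\Delta\mathcal G\le C(\mathcal G^2+\eta^2).$$

Let $\mu=\eta+\max\mathcal G$; the maximum exists because $\mathcal G\to0$ at infinity. The mean-value inequality at a maximum point gives

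$$\mu\le C_1\left(\eta r^{-2}+\mu^2r^2\right),\qquad0<r\le1,$$

with $C_1$ depending only on $S$ and $\mathcal V$. If $2C_1\mu\ge1$, the choice $r^2=1/(2C_1\mu)$ yields $1\le4C_1^2\eta$, which is false for small $\eta$. So $2C_1\mu<1$, and $r=1$ gives $\mu\le2C_1\eta$. This is Eq. (12).
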